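# Anticipated synchronization of nonlinear maps: how far the linear view reaches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the stability diagram of anticipated synchronization from maps of constant slope to general one-dimensional chaotic maps. For every positive coupling and every anticipation time, we find the exact infimum of the transverse Lyapunov exponent over the maps with a given Lyapunov exponent and a given lower bound on the slope. For increasing maps the upper boundary of the linear diagram is universal. The limit on the anticipation time is not: for increasing expanding maps it grows asymptotically from 1 to 2.711 Lyapunov times. Expanding maps with folds can be anticipated by any number of Lyapunov times.

## I. Introduction

A chaotic system can drive a copy of itself into its own future [1]. For a map $f$, the master $x$ and the slave $y$ obey
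$$
x_{k+1}=f(x_k),\qquad y_{k+1}=f(y_k)+\gamma\,(x_k-y_{k-n}), \tag{1}
$$
and $y_k=x_{k+n}$ is a solution. Hernández-García, Masoller and Mirasso [2] and Calvo, Chialvo, Eguíluz, Mirasso and Toral [3] studied its stability for maps of constant slope $\alpha>1$. The problem then reduces to a classical difference equation [4], and the solution is stable exactly when
$$
\alpha<1+\frac1n,\qquad \alpha-1<\gamma<\gamma_c(\alpha). \tag{2}
$$
In terms of the Lyapunov exponent $\lambda=\ln\alpha$, this requires $n\lambda<1$. Calvo et al. suggested that the boundaries of this diagram are universal and that nonlinearity hinders anticipation. Other work has changed the scheme, using chains of slaves [5], designed or switched couplings [6], or distributed delays [7].

What the scheme (1) itself can do when the slope varies has remained open. As far as we know, its exact stability results are confined to constant slopes, with varying slopes left to numerical study, as in other delay-coupled systems [8]. Here we compare all one-dimensional maps with the same $\lambda$ and find the best possible stability exactly. The main result is Eqs. (18) and (19). It has three consequences:

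- No piecewise increasing map is stably anticipated for $\gamma\ge\gamma_c(\alpha)$.
- For increasing expanding maps, the sharp limit on $n\lambda$ tends to $2.711$, instead of $1$, as $n\to\infty$.
- With slopes of both signs there is no limit. For any $n$ and $\lambda>0$, some expanding map with exponent $\lambda$ is anticipated by $n$ steps with $\gamma=1/2$.

We proceed from the simplest regime to the most involved one. Section II sets up the problem, and Section III treats weak coupling. Section IV takes a geometric view and derives a universal bound from the growth of areas. Section V regards the slopes as controls and builds maps that approach the bounds. Section VI gives the resulting diagram and passes to mixing and analytic maps. The conclusions are listed in Section VII.

## II. Overview of the coupled maps

Let $n\ge1$ and $\gamma\ne0$. To first order, the error $\delta_k=y_k-x_{k+n}$ satisfies
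$$
\delta_{k+1}=a_k\delta_k-\gamma\,\delta_{k-n},\qquad a_k=f'(x_{k+n}). \tag{3}
$$
Let $A(a_k,\gamma)$ be the matrix that advances $(\delta_k,\dots,\delta_{k-n})$ by one step, and put $M_k=A(a_{k-1},\gamma)\cdots A(a_0,\gamma)$. The exponent of the master and the transverse exponent are
$$
\lambda=\lim_{k\to\infty}\frac1k\sum_{j=0}^{k-1}\ln|a_j|,\qquad 
\Lambda=\limsup_{k\to\infty}\frac1k\ln\|M_k\|.
$$
We say that the master is *anticipated* when $\Lambda<0$.

Fix $\alpha>1$ and $0<b<\alpha$. The class $\mathcal F$ consists of the piecewise $C^1$ maps of an interval or circle with $|f'|\ge b$. Each is taken with an orbit that avoids the break points and has $\lambda=\ln\alpha$. These maps may have *folds*, meaning slopes of both signs. The subclass $\mathcal I$ of *increasing* maps has $f'\ge b$.

Our bounds hold for every such orbit, and in the maps of Sec. II B all such orbits have the same exponents. The results are therefore unchanged if only typical orbits are admitted.

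### A. Constant slope

For $c>0$ and real $g\neq0$, the eigenvalues of $A(c,g)$ solve
$$
z^n(z-c)+g=0. \tag{4}
$$
Order them so that $|z_1|\ge\dots\ge|z_{n+1}|$, and define
$$
\Gamma(c)=\max_{t>0}t^n(c-t)=\frac{n^n c^{n+1}}{(n+1)^{n+1}}.
$$
Since $|z|$ determines $|z-c|$, roots of equal modulus are equal or conjugate. The only possible multiple root is $nc/(n+1)$, at $g=\Gamma(c)$. Every root satisfies $|g|\le|z|^n(|z|+c)$, with equality for a negative root. So a negative root, if present, is $z_{n+1}$. There are three cases.

**1.-** $0<g\le\Gamma(c)$. If $g<\Gamma(c)$ there are two positive roots. On any circle $|z|=t$ between them, $|z^n(z-c)|\ge t^n(c-t)>g$, so Rouché's theorem puts $n$ roots inside. Hence the positive roots are $z_1$ and $z_2$. They merge at $g=\Gamma(c)$.

**2.-** $g>\Gamma(c)$. There is no positive root. Hence $z_j,z_{j+1}$ form a nonreal conjugate pair for every odd $j\le n$.

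**3.-** $g<0$. There is one positive root. It is $z_1$, because every root satisfies $|g|\ge|z|^n(|z|-c)$. Hence $z_j,z_{j+1}$ form a nonreal conjugate pair for every even $j\le n$.

Now take $c=\alpha$ and $g=\gamma>0$, and write
$$
z_{1,2}=\rho e^{\pm i\theta},\qquad \rho=|z_1z_2|^{1/2},\qquad S_l=\frac{\sin l\theta}{\sin\theta}.
$$
In case 1, $\theta$ is imaginary or zero, with $S_l=l$ at zero. In case 2, $0<\theta<\pi$. Evaluate Eq. (4), and then its form $\alpha=z+\gamma z^{-n}$, at the two roots and subtract. This gives
$$
\alpha=\rho\,\frac{S_{n+1}}{S_n},\qquad \gamma=\frac{\rho^{n+1}}{S_n}, \tag{5}
$$
which extends to $\theta=0$ by continuity.

The numbers $S_1,\dots,S_{n+1}$ are positive. This is clear in case 1. In case 2, $\theta$ is continuous in $\gamma$ and tends to $0$ as $\gamma\downarrow\Gamma(\alpha)$. By (5), $S_{n+1}$ never vanishes, so $\theta<\pi/(n+1)$.

The ratios $R_l=S_{l+1}/S_l$ obey $R_1=2\cos\theta$ and $R_l=2\cos\theta-1/R_{l-1}$. Thus they increase with $\cos\theta$, and $R_n$ runs from $0$ to $\infty$. At fixed $\alpha$, both $\rho=\alpha/R_n$ and $\gamma=\rho^{n+1}/(R_1\cdots R_{n-1})$ decrease with $\cos\theta$. It follows that $\rho<1$ exactly when $\gamma<\gamma_c(\alpha)$, where the curve $\gamma_c$ is given parametrically by
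$$
\alpha=\frac{\sin(n+1)\theta}{\sin n\theta},\qquad \gamma_c=\frac{\sin\theta}{\sin n\theta}. \tag{6}
$$
For $\alpha<1+1/n$, the parameter $\theta$ is real and this is the upper boundary in (2). Imaginary $\theta$ continues the curve to all larger $\alpha$.

For $n=1$, $\gamma_c\equiv1$. For $n\ge2$, $\gamma_c$ decreases strictly to zero. In all cases $\gamma_c(1+1/n)=\Gamma(1+1/n)=1/n$.

### B. Maps with prescribed slopes

Call a product
$$
M=A(c_{p-1},g_{p-1})\cdots A(c_0,g_0),\qquad c_k\ge b,\quad g_k=\pm\gamma,
$$
a *word* of length $p$. It is *plain* if all $g_k=\gamma$, and *balanced* if $c_0\cdots c_{p-1}=\alpha^p$. Since $b<\alpha$, any word can be balanced by appending enough factors $A(c,\gamma)$ with a suitable $c$ close to $\alpha$.

Every balanced word is realized by a map in $\mathcal F$, and by a map in $\mathcal I$ if it is plain. That map has
$$
\Lambda=\frac1p\ln\operatorname{spr}M\le\frac1p\ln\|M\|, \tag{7}
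$$
where spr is the spectral radius.

To see this, repeat the word periodically. Define signs by $s_{-n}=\dots=s_0=1$ and $s_{k+1}=s_{k-n}g_k/\gamma$. If $u_{k+1}=c_ku_k-g_ku_{k-n}$, then $\delta_k=s_ku_k$ solves (3) with $a_k=s_{k+1}s_kc_k$. The signs and slopes have period $q=2p(n+1)$, and $a_0\cdots a_{q-1}=\beta$, where $\beta=\alpha^q>1$.

Divide $[0,1)$ into consecutive intervals $J_0,\dots,J_{q-1}$ with $|J_{k+1}|=|a_k||J_k|$. For $k<q-1$, let $f$ send $J_k$ onto $J_{k+1}$ with slope $a_k$. Define $f$ on $J_{q-1}$ so that $f^q$ on $J_0$ is, after rescaling, $x\mapsto\beta x \bmod 1$. Its slope there is $a_{q-1}$. Every orbit avoiding the break points sees a shift of the prescribed slopes, which proves (7).

For these maps, with (1) taken modulo 1, $\Lambda<0$ also gives convergence in the full system. They have an invariant density bounded above and away from zero [9]. By the Borel–Cantelli lemma, almost every orbit stays at distance at least $\mathrm{const}/k^2$ from the break points at time $k$. A sufficiently small error then obeys (3) exactly for all time, and decays exponentially.

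## III. Weak coupling

Suppose that $|\gamma|\le\Gamma(b)$, a threshold familiar from oscillation theory [10]. Let $r\in[nb/(n+1),b)$ be the largest positive solution of
$$
r^n(b-r)=|\gamma|. \tag{8}
$$
Start (3) from $\delta_j=r^j$ for $-n\le j\le0$. If $|\delta_j|\ge r|\delta_{j-1}|$ up to time $k$, then
$$
|\delta_{k+1}|\ge(|a_k|-b+r)\,|\delta_k|\ge\frac{r|a_k|}{b}\,|\delta_k|\ge r|\delta_k|.
$$
By induction this holds at all times, so $\Lambda\ge\ln(\alpha r/b)$.

Conversely, $A(b,|\gamma|)$ has spectral radius $r$. The balanced word $A\big(b(\alpha/b)^p,|\gamma|\big)A(b,|\gamma|)^{p-1}$ therefore has norm at most $(\alpha r/b)^pe^{o(p)}$. By (7),
$$
\inf_{\mathcal F}\Lambda=\ln\frac{\alpha r}{b},\qquad |\gamma|\le\Gamma(b). \tag{9}
$$
For $\gamma>0$ the word is plain, so the infimum over $\mathcal I$ is the same. For any $\gamma<0$, no increasing map is anticipated, because positive initial errors satisfy $\delta_{k+1}\ge a_k\delta_k$.

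For increasing maps and $0<\gamma\le\Gamma(b)$ there is also an upper bound. The induction above shows that the cone defined by $\delta_j\ge r\delta_{j-1}\ge0$ is invariant. Let $\delta$ start in its interior. For any other solution $\delta'$, both $C\delta\pm\delta'$ start in the cone when $C$ is large, so $|\delta'_k|\le C\delta_k$. Thus $\delta$ determines $\Lambda$.

Let $z_1$ be the largest root for the constant slope $\alpha$. Put $\delta_k=z_1^ke^{h_k}$ and $w=z_1/\alpha$, so that $n/(n+1)<w<1$. Equation (3) becomes
$$
a_k/\alpha=w\,e^{h_{k+1}-h_k}+(1-w)\,e^{h_{k-n}-h_k}.
$$
Taking logarithms, using concavity and summing over time gives
$$
wh_k\le(1-w)(h_{k-1}+\dots+h_{k-n})+o(k).
$$
Since $n(1-w)<w$, this implies $\max(0,h_0,\dots,h_k)=o(k)$. Hence
$$
\Lambda\le\ln z_1\quad\text{on }\mathcal I,\qquad 0<\gamma\le\Gamma(b). \tag{10}
$$
At weak coupling, the linear map is the hardest increasing map to anticipate.

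## IV. A geometric perspective: the growth of areas

Now let $\gamma>0$ be arbitrary. We assume only that the slopes are positive and that $\lambda=\ln\alpha$.

Errors may change sign, but suitable areas spanned by two errors do not. Mallet-Paret and Nussbaum [11] found this positivity for delay differential equations. They used it to bound Floquet multipliers in terms of a uniform bound on the coefficient. We combine it with convexity, in the spirit of the averaging principles for positive systems [12], to get a bound that depends only on $\lambda$.

Take $\rho,\theta,S_l$ from Sec. II A, and set $\delta_k=\rho^ku_k$ and $\xi_k=\ln(a_k/\alpha)$. By (5), Eq. (3) becomes
$$
S_nu_{k+1}=S_{n+1}e^{\xi_k}u_k-u_{k-n}.
$$
Let $u$ and $v$ be the real solutions with $u_j=\cos j\theta$ and $v_j=S_j$ for $-n\le j\le0$. Consider the areas
$$
W_k^l=u_{k-l}v_k-u_kv_{k-l},\qquad 0\le l\le n,\quad k-l\ge-n.
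$$
They satisfy $W_k^0=0$, and $W_k^l=S_l$ for $k\le0$. Direct substitution gives
$$
S_nW_{k+1}^l=S_{n+1}e^{\xi_k}W_k^{l-1}+W_{k+1-l}^{\,n+1-l} \tag{11}
$$
for $k\ge0$ and $1\le l\le n$. All the coefficients are positive. By induction $W_k^l>0$ for $l\ge1$, and we may write $W_k^l=S_l\exp h_k^l$.

Introduce the nonnegative weights
$$
P_l=S_{n+1}S_lS_{n-l},\qquad Q_l=S_l^2,\qquad T_l=S_nS_lS_{n+1-l}.
$$
Note that $P_0=P_n=0$; terms with zero weight are omitted below. The trigonometric identity $S_nS_l=S_{n+1}S_{l-1}+S_{n+1-l}$, used for $l$ and for $n+1-l$, gives
$$
T_l=P_{l-1}+Q_{n+1-l}=P_l+Q_l. \tag{12}
$$

Multiply (11) by $S_{n+1-l}$. By the first equality in (12), the result expresses $\exp h_{k+1}^l$ as a weighted mean of two exponentials. Convexity then gives
$$
T_lh_{k+1}^l\ge P_{l-1}\big(h_k^{l-1}+\xi_k\big)+Q_{n+1-l}\,h_{k+1-l}^{\,n+1-l}. \tag{13}
$$

The second equality in (12) makes these inequalities telescope. Define
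$$
H_k=\sum_{l=1}^n\Big[P_lh_k^l+Q_l\sum_{i=k-n+l}^{k}h_i^l\Big],
$$
so that $H_0=0$. Summing (13) over $l$ yields
$$
H_{k+1}-H_k=\sum_{l=1}^n\Big[T_lh_{k+1}^l-P_lh_k^l-Q_lh_{k-n+l}^l\Big]\ge\xi_k\sum_{l=1}^nP_l .
$$
The $\xi_k$ have zero average, so $H_k\ge-o(k)$.

On the other hand, every area in $H_k$ involves only times between $k-n$ and $k$. Each $h$ in the sum is therefore at most $2\ln(\rho^{-k}\|M_k\|)+\mathrm{const}$. The weights are fixed and nonnegative, and their sum is positive. We conclude that *every increasing map with exponent $\ln\alpha$ satisfies*
$$
\Lambda\ge\ln\rho=\tfrac12\ln|z_1z_2|,\qquad \gamma>0. \tag{14}
$$

For $\gamma\ge\Gamma(\alpha)$ we have $|z_1|=|z_2|$, so the linear map gives equality. In this range it is the easiest increasing map to anticipate.

## V. A control perspective: exchanging the directions of growth

We now let $|\gamma|>\Gamma(b)$ and choose the slopes so as to make $\Lambda$ small. The set of words is the same for $\gamma$ and $-\gamma$, so we take $\gamma>0$.

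The plan is to insert, at rare times, a word that sends a fast direction into a slow one. This mechanism goes back to Mañé and was developed by Bochi and Viana and by Bochi and Morris [13]. Those authors can perturb the matrices freely. Here only the slope is available, and its geometric mean is prescribed.

### A. The exchanging word

Fix $1\le j\le n$, and let matrices act on the exterior power $E=\wedge^j\mathbb R^{n+1}$. Let $X\in E$ be a nonzero vector and $\ell$ a nonzero linear form on $E$. We show that *there is a word $B$, plain if $j$ is odd, such that*
$$
\ell(BX)=0. \tag{15}
$$

First, no proper nonzero subspace of $E$ is invariant under all plain words. Such a subspace would be invariant under the group they generate. Number the coordinates $0,\dots,n$ and let $e_{ij}$ be the matrix units. Then
$$
A(c',\gamma)A(c,\gamma)^{-1}=I+(c'-c)\,e_{01}.
$$
So the group contains $I+te_{01}$ for all real $t$, and hence it contains $A(0,\gamma)$. This last matrix permutes the coordinate axes cyclically. Conjugating by it gives all $I+te_{i,i+1}$, with indices modulo $n+1$, and commutators give the other elementary matrices. The group thus contains $SL(n+1,\mathbb R)$, which acts irreducibly on $E$.

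Next choose $c_0>b$ with $\Gamma(c_0)<\gamma$, and put $g=(-1)^{j+1}\gamma$. For $c$ near $c_0$, cases 2 and 3 of Sec. II A show that the roots $z_j,z_{j+1}$ of (4) are nonreal and conjugate. They also show that $z_1\cdots z_{j-1}>0$. On $E$, the matrix $A(c,g)$ therefore has exactly two eigenvalues of largest modulus. They are simple and have the form $\nu(c)e^{\pm i\psi(c)}$, where $\nu>0$ and $\psi=\arg z_j\in(0,\pi)$.

The continuous function $\psi(c)$ is injective. Indeed, the imaginary part of $c=z_j+gz_j^{-n}$ reads $|z_j|^{n+1}\sin\psi=g\sin n\psi$. So $\psi$ determines $z_j$, and hence $c$.

Let $X_c$ and $\ell_c$ be right and left eigenvectors for $\nu e^{i\psi}$, continuous in $c$, with $\ell_c(X_c)=1$. Irreducibility provides plain words $B_1,B_2$ such that
$$
\kappa(c)=\ell(B_2X_c)\,\ell_c(B_1X)
$$
is nonzero at $c_0$. It is then nonzero on a small closed interval around $c_0$. Uniformly on that interval, as $m\to\infty$,
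$$
\nu(c)^{-m}\,\ell\big(B_2A(c,g)^mB_1X\big)=2\operatorname{Re}\big[\kappa(c)e^{im\psi(c)}\big]+o(1).
$$
For large $m$, the phase on the right varies by more than $2\pi$ across the interval. The left side then changes sign, so it vanishes at some $c$. This proves (15).

### B. Increasing maps

It remains to approach the bound (14) when $\Gamma(b)<\gamma<\Gamma(\alpha)$. The matrix $A=A(\alpha,\gamma)$ then has simple eigenvalues, with $z_1>z_2>0$. In terms of its dominant right and left eigenvectors,
$$
A^N=z_1^N\,X\ell+O(z_2^N).
$$
Take a plain word $B$ from (15) with $j=1$, and a plain word $B'$ such that $B'B$ is balanced. The word $B'A^NBA^N$ is plain and balanced, and has length $2N+O(1)$. Its term of order $z_1^{2N}$ vanishes, so its norm is $O\big((z_1z_2)^N\big)$. Letting $N\to\infty$ in (7) gives
$$
\inf_{\mathcal I}\Lambda=\tfrac12\ln|z_1z_2|,\qquad\gamma>\Gamma(b). \tag{16}
$$

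### C. Maps with folds

With both signs available, the exchange can be made between any two consecutive directions. For a balanced word $M$ of length $p$, write the moduli of its eigenvalues as $e^{p\Lambda_1}\ge\dots\ge e^{p\Lambda_{n+1}}$. Define
$$
\Sigma_i=\Lambda_1+\dots+\Lambda_i=\frac1p\ln\operatorname{spr}(\wedge^iM),\qquad \Phi(M)=\sum_{i=1}^n\Sigma_i .
$$
Each factor has determinant $\pm\gamma$. Hence $\Sigma_{n+1}=\ln\gamma$ and $\Sigma_i\ge i\ln\gamma/(n+1)$. In particular, $\Phi$ has a finite infimum $\Phi_*$ over balanced words.

Suppose that $d=\Lambda_j-\Lambda_{j+1}>0$. Then $\wedge^jM$ has a simple real dominant eigenvalue, and its other eigenvalues have modulus at most $e^{p(\Sigma_j-d)}$. Apply (15) to its dominant eigenvectors to obtain $B$, and choose $B'$ so that $B'B$ is balanced.

In the balanced word $M^{(N)}=B'M^NBM^N$, the leading term of the $j$th exterior power cancels. Therefore
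$$
\|\wedge^jM^{(N)}\|\le e^{Np(2\Sigma_j-d)+o(N)},
$$
while for every other $i$,
$$
\|\wedge^iM^{(N)}\|\le e^{2Np\Sigma_i+o(N)}.
$$
The length of this word is $2Np+O(1)$. Letting $N\to\infty$ gives $\Phi_*\le\Phi(M)-d/2$.

Now choose $M$ with $\Phi(M)<\Phi_*+\epsilon$. All its gaps $\Lambda_j-\Lambda_{j+1}$ are smaller than $2\epsilon$, so $\Lambda_1\le\ln\gamma/(n+1)+n\epsilon$. In the other direction, every map satisfies $\|M_k\|^{n+1}\ge|\det M_k|=|\gamma|^k$. Hence
$$
\inf_{\mathcal F}\Lambda=\frac{\ln|\gamma|}{n+1},\qquad|\gamma|>\Gamma(b). \tag{17}
$$
This value does not depend on the Lyapunov exponent of the master.

## VI. The synchronization diagram

### A. Exact boundaries

Equations (9), (16) and (17) together give the main result. *For all $n\ge1$, $\alpha>1$ and $0<b<\alpha$,*
$$
\inf_{\mathcal I}\Lambda=\begin{cases}\ln(\alpha r/b),&0<\gamma\le\Gamma(b),\\[3pt] \frac12\ln|z_1z_2|,&\gamma>\Gamma(b),\end{cases} \tag{18}
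$$
$$
\inf_{\mathcal F}\Lambda=\begin{cases}\ln(\alpha r/b),&0<|\gamma|\le\Gamma(b),\\[3pt] \frac{1}{n+1}\ln|\gamma|,&|\gamma|>\Gamma(b).\end{cases} \tag{19}
$$
*Here $r$ is given by (8), and $z_1,z_2$ are the two roots of largest modulus of $z^n(z-\alpha)+\gamma=0$.*

By (8), $\alpha r/b<1$ holds exactly when $\alpha<1+1/n$ and $|\gamma|>(b/\alpha)^{n+1}(\alpha-1)$. For such $\alpha$ we also have $\Gamma(b)<1/n\le\gamma_c(\alpha)$. Define
$$
\gamma_-=\begin{cases}(b/\alpha)^{n+1}(\alpha-1),&\alpha<1+1/n,\\ \Gamma(b),&\alpha\ge1+1/n.\end{cases}
$$
Then the class contains an anticipated map if and only if
$$
\gamma_-<\gamma<\gamma_c(\alpha)\quad(\text{for }\mathcal I),\qquad\quad \gamma_-<|\gamma|<1\quad(\text{for }\mathcal F). \tag{20}
$$
The first window reduces to the linear diagram (2) as $b\to\alpha$. We distinguish three situations.

**1.- Increasing maps.** The upper boundary is that of the linear map, whatever $b$ is. In particular, anticipating any chaotic increasing map requires
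$$
\gamma<\gamma_c(1)=2\sin\frac{\pi}{4n+2}.
$$
The window is nonempty exactly when $\Gamma(b)<\gamma_c(\alpha)$. This forces $b<1+1/n$, so the first inequality in (2) survives as a condition on the smallest slope. Also, by (10), *every* map in $\mathcal I$ is anticipated when $\alpha<1+1/n$ and $\alpha-1<\gamma\le\Gamma(b)$.

**2.- Increasing expanding maps.** Put $b=1$, and $\theta=i\sigma$ in (6). For $n\ge2$, anticipation is possible exactly when
$$
\alpha<\alpha_n=\frac{\sinh(n+1)\sigma}{\sinh n\sigma},\qquad\text{where}\quad \frac{\sinh n\sigma}{\sinh\sigma}=\frac{(n+1)^{n+1}}{n^n}. \tag{21}
$$
Since the inequality is strict, the map can be chosen with $\inf f'>1$. For example, $\alpha_2=713/108\approx6.60$, against the linear limit $3/2$.

As $n\to\infty$, the product $n\sigma$ tends to the positive root $\sigma_*\approx2.686$ of $\sinh\sigma_*=e\,\sigma_*$. Therefore
$$
n\ln\alpha_n\longrightarrow\sigma_*\coth\sigma_*\approx2.711 .
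$$

For $n=1$ there is no limit on $\alpha$, as a simple example confirms. With $\gamma=8/9$ we have $A(4/3,\gamma)^4=-\gamma^2I$. The periodic slopes $4/3,\,4/3,\,4/3,\,c$ then give the word $-\gamma^2[I+(c-4/3)e_{01}]$. So $\Lambda=\frac12\ln(8/9)<0$, while $\lambda=\frac14\ln(64c/27)$ is as large as we wish.

**3.- Maps with folds.** The window is nonempty exactly when $\Gamma(b)<1$, that is, when
$$
b<\Big(1+\frac1n\Big)\,n^{1/(n+1)}. \tag{22}
$$
This condition does not involve $\alpha$. Since $\Gamma(1)\le1/4$, we can always take $\gamma=1/2$ and $b$ slightly larger than 1. For every $n$ and every $\lambda>0$, some uniformly expanding map with exponent $\lambda$ is thus anticipated by $n$ steps.

### B. Mixing and analytic masters

The maps of Sec. II B are chaotic, but they visit their intervals in a fixed cycle. For $b>1$ this feature can be removed, with an arbitrarily small change in $\lambda$ and an arbitrarily small increase in $\Lambda$. The exponents now refer to typical orbits of an ergodic invariant density $\phi$. By the Furstenberg–Kesten theorem [14],
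$$
\Lambda=\inf_{N\ge1}\frac1N\int\ln\|M_N\|\,\phi\,dx. \tag{23}
$$

Replace the period $q$ by a large multiple. Then enlarge the last slope by a factor of at most 2, so that $\beta=m+\eta$ with $m\ge2$ an integer and $\eta>0$ small. This changes $\lambda$ and $q^{-1}\ln\|M_q\|$ by $O(1/q)$.

Divide $J_{q-1}$ into $m$ pieces, each mapped onto $J_0$ with slope $a_{q-1}$, separated by $m-1$ equal gaps. Map each gap onto the complement of $J_0$ by an increasing affine function. The result is an expanding piecewise linear Markov map. Its transition graph is irreducible and has a loop, so it has a unique invariant density and is mixing.

The density is constant on each $J_k$. The gaps therefore have mass $O(\eta)$, and their slopes are $O(1/\eta)$. For fixed $N$, the orbits that meet a gap contribute $O(\eta|\ln\eta|)$ to the integral in (23). All other orbits see the periodic slopes. Letting $\eta\to0$ and then $N\to\infty$ shows that $\limsup\Lambda$ is at most its periodic value. The same estimate, applied to $\ln|(f^q)'|$, gives the convergence of $\lambda$.

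For a plain word, the new map $f$ is a continuous covering of the circle. Convolve its lift with a Gaussian of width $\epsilon$. This gives real-analytic circle maps $f_\epsilon$ with
$$
b\le f_\epsilon'\le\max f',\qquad \operatorname{Var}(1/f_\epsilon')\le V=\operatorname{Var}f'.
$$
Each has a unique invariant density $\phi_\epsilon$, which is ergodic and of bounded variation [15]. We show that these densities converge by the usual Lasota–Yorke argument.

Cut the circle into arcs of equal length $L_N$, independent of $\epsilon$, on which $f_\epsilon^N$ is injective. On each arc, $G=1/(f_\epsilon^N)'$ is at most $b^{-N}$ and has variation at most $NVb^{1-N}$. Invariance of $\phi_\epsilon$ under the covering $f_\epsilon^N$ gives
$$
\operatorname{Var}\phi_\epsilon\le\operatorname{Var}(G\phi_\epsilon)\le b^{-N}\operatorname{Var}\phi_\epsilon+NVb^{1-N}\Big(\operatorname{Var}\phi_\epsilon+\frac1{L_N}\Big).
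$$
For one large $N$, this bounds $\operatorname{Var}\phi_\epsilon$ uniformly. By Helly's theorem the densities are precompact in $L^1$. Any limit as $\epsilon\to0$ is invariant under $f$, so it equals $\phi$.

For fixed $N$, the integrands in (23) are uniformly bounded and converge almost everywhere, as does $\ln f_\epsilon'$. Hence $\limsup\Lambda(f_\epsilon)\le\Lambda(f)$ and $\lambda(f_\epsilon)\to\lambda(f)$.

Decreasing maps obey the same limit (21), because the substitution $\delta_k\to(-1)^k\delta_k$ makes their slopes positive and replaces $\gamma$ by $(-1)^{n+1}\gamma$. Consequently, for $n\ge2$, *$\ln\alpha_n$ is the supremum of the Lyapunov exponents of the real-analytic expanding circle maps that the scheme (1) can anticipate by $n$ steps.*

## VII. Conclusions

For one-dimensional chaotic masters, the reach of the linear picture can be summarized as follows.

i) The upper boundary of the linear diagram is a sharp universal bound for increasing maps. Its continuation beyond $\alpha=1+1/n$ remains exact, although no linear map is anticipated there (Secs. IV and V B).

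ii) At equal Lyapunov exponent, the effect of nonlinearity on an increasing map depends on the coupling. It never reduces stability for $0<\gamma\le\Gamma(b)$, and never improves it for $\gamma\ge\Gamma(\alpha)$ (Secs. III and IV).

iii) The limit of one Lyapunov time does not survive nonlinearity. For increasing expanding maps it is replaced by Eq. (21). With folds it disappears, and only the condition (22) on the smallest slope remains (Secs. V C and VI).

These results concern local stability in the absence of noise. The extremal maps depend on $n$ and $\gamma$, and we have not bounded their transients or the size of their basins. The corresponding questions for flows and for maps of higher dimension are not treated here.
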